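\documentclass[a4paper,11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,scale={0.76,0.78}]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\X}{\mathcal X}

\begin{document}

\title{Noise-induced instability and periodic solutions\\ in a dissipative mean-field model of cooperative behavior}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the dissipative double-well model of Collet, Dai Pra and Formentin without Gaussian approximation. For every dissipation rate $\alpha$ and every noise level we determine the coupling at which the stationary law loses stability, and we show that beyond it generic solutions oscillate forever. Noise can lower this threshold below its noiseless value if and only if $\alpha<10$. We also construct periodic solutions; for weak noise they exist throughout the unstable phase.
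\end{abstract}

\section{Introduction}

A large population of noisy units can oscillate as a whole although none of its members does so alone. In a mean-field model this is a statement about a nonlinear Fokker--Planck equation, and proofs usually rely on a finite-dimensional reduction. One such reduction is available for the Curie--Weiss model with dissipation \cite{DFR}.

Collet, Dai Pra and Formentin \cite{CDF} added dissipation to Dawson's model of cooperative behavior \cite{Daw}. Their system has a dissipation rate $\alpha$, a coupling $\theta$ and a noise level $\sigma$. Without noise, its two stable equilibria become unstable at $\theta=\alpha+2$. For $\sigma>0$ they studied a three-dimensional Gaussian approximation, and proved that its equilibria are destabilized by noise when $\alpha<10$ and $\theta$ is slightly below $\alpha+2$ \cite[Theorem 7]{CDF}. For the true equation they left even linear stability open. Their simulations suggested that a stable periodic solution persists under weak noise, that stronger noise destabilizes the stationary law, and that very strong noise suppresses periodicity.

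This paper deals with the true equation and proves the following.
\begin{itemize}
\item For all $\alpha,\sigma>0$ there is a single stability threshold $\theta_c(\alpha,\sigma)$, at which a Hopf bifurcation occurs. For every $\theta>\theta_c$, generic solutions oscillate forever.
\item If $\alpha<10$, weak noise pushes $\theta_c$ below $\alpha+2$. If $\alpha\ge10$, then $\theta_c>\alpha+2$ for \emph{every} $\sigma>0$. So the suggested destabilization occurs in the first case and never in the second.
\item Periodic solutions exist whenever $\theta-\alpha\ge C_*(1+\sigma)$, with $C_*$ universal. For $\sigma\geq1$ this is optimal up to the value of $C_*$. For weak noise they exist for all $\theta\ge\theta_c$, and a stable one is present on both sides of the threshold.
\end{itemize}
We do not prove that a periodic solution exists for every $\theta>\theta_c$ at arbitrary $\sigma$, nor that the stable one is unique.

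Among earlier results, Scheutzow \cite{Sch} obtained periodic laws for the mean-field Brusselator, and our use of a fixed point theorem for a return map follows that line of work. Lu\c{c}on and Poquet \cite{LP1,LP2} constructed stable periodic solutions when a strong linear attraction keeps the law nearly Gaussian. No such attraction is present here, and the stationary law is bimodal. Mourrat and Pillaud-Vivien \cite{MP} showed that a mean-field descent-ascent flow with weak noise stays near a limit cycle. Cormier \cite{Cor} reduced local stability, for Lipschitz drifts, to locating the zeros of an analytic function; see \cite{CTV} for Hopf bifurcations in a neuronal model. In our setting the zeros can be counted for all parameters. A related two-population model is studied by Gaussian approximation in \cite{MACF}.

Section \ref{model} describes the model and Section \ref{main} contains the results. They are proved in Section \ref{proofs}, apart from some a priori estimates left to the Appendix.

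\section{The model}\label{model}

Let $U(x)=x^4/4-x^2/2$ and $\alpha,\theta,\sigma>0$. The macroscopic equation of \cite{CDF} is
\begin{equation}\label{macro}
dx(t)=\big[-U'(x(t))-\mu(t)\big]dt+\sigma\,dB(t),\qquad
\dot\mu(t)=-\alpha\mu(t)-\theta\frac{d}{dt}\E[x(t)] .
\end{equation}
We take initial laws with finite eighth moment. Solutions exist and are unique \cite[Theorem 2]{CDF}. We write $q_t$ for the law of $x(t)$, and call a solution periodic if $(q_t,\mu(t))$ is periodic and not constant. Set
\[
D=\tfrac12\sigma^2,\quad \kappa=\theta-\alpha,\quad h=-\mu,\quad m=\E[x],\quad g=\E[U'(x)],\quad w=\theta m-h,\quad y=h-\kappa m .
\]
Then
\begin{equation}\label{ode}
\dot m=h-g,\qquad \dot h=\kappa h-\theta g,\qquad \dot w=\alpha h,\qquad \dot y=-\alpha g .
\end{equation}
The only stationary solution is $q_*\propto e^{-U/D}$, $\mu=0$ \cite[Proposition 4]{CDF}.

Let $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ refer to $L^2(q_*)$. Put $L=D\partial^2-U'\partial$ and $\partial^*=-\partial+U'/D$. The ratio $f_t=q_t/q_*$ solves
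\begin{equation}\label{FP}
\dot f=Lf+h\,\partial^*f,\qquad \dot h=\kappa h-\theta\langle U',f\rangle .
\end{equation}
We regard \eqref{FP} as a semiflow on the complete metric space
\[
\X=\{(f,h)\in H^1(q_*)\times\R:\ f\ge0,\ \langle f,1\rangle=1\}.
\]
Below, $\|\cdot\|_p$ is the $L^p$ norm of a random variable and $W_p$ is the Wasserstein distance.

\begin{lemma}\label{apriori}
\begin{itemize}
\item[(a)] $\Phi=\E[x^2]+w^2/(\alpha\theta)$ satisfies $\dot\Phi\le \sigma^2+\frac12(1+\theta+\alpha)^2-2\alpha\Phi$. In particular $m,w,h,y$ are bounded.
\item[(b)] If $x'$ is an independent copy of $x$, the inequality $\|x(t)-x'(t)\|_8^2\le6(1+\sigma)$ is preserved in time.
\item[(c)] For $2\le p\le 8$, $(q_t,w(t))$ is a Lipschitz function of $(q_0,w(0))$ in the metric $W_p+|\cdot|$, locally uniformly in $t$. Moreover $W_8(q_t,q_{t'})\le C|t-t'|$ for $t,t'\ge1$, where $C$ is uniform for $\sigma\le1$, bounded $\Phi(0)$, and $(\alpha,\theta)$ in a compact set.
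\item[(d)] Every solution lies in $\X$ for $t>0$, and its orbit for $t\ge1$ is relatively compact. If $h\to0$ as $t\to+\infty$, the solution converges to $(q_*,0)$. For bounded entire orbits the same holds as $t\to-\infty$.
\end{itemize}
\end{lemma}

\section{Main results}\label{main}

\subsection{Stability of the stationary solution}

Let $s_k$, $k\ge1$, be the positive eigenvalues of $-L$, with orthonormal eigenfunctions $e_k$. Define
\[
\nu=\frac1D\sum_{k\ge1}s_k\langle x,e_k\rangle^2\delta_{s_k},\qquad \chi(\lambda)=\int\frac{\nu(ds)}{\lambda+s},\qquad \beta_1=\langle x^2,1\rangle .
\]
Since $\langle x,-Lx\rangle=D$, $\nu$ is a probability measure. It depends on $\sigma$ only.

\begin{theorem}\label{th:threshold}
For all $\alpha,\sigma>0$ there is a unique pair $\omega_c,\theta_c>0$ such that
\begin{equation}\label{crit}
\int\frac{\alpha s-\omega_c^2}{s^2+\omega_c^2}\,\nu(ds)=0,\qquad \frac1{\theta_c}=\int\frac{s}{s^2+\omega_c^2}\,\nu(ds).
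\end{equation}
\begin{itemize}
\item[(a)] For $\theta<\theta_c$, the stationary solution is locally exponentially stable in $\X$.
\item[(b)] At $\theta=\theta_c$, a branch of periodic solutions bifurcates from it, with periods tending to $2\pi/\omega_c$.
\item[(c)] For $\theta>\theta_c$, it has exactly two unstable eigenvalues. For a residual set of initial conditions in $\X$,
\begin{equation}\label{osc}
\liminf_{t\to\infty}\mu(t)<0<\limsup_{t\to\infty}\mu(t).
\end{equation}
\item[(d)] $\theta_c-\alpha$ is strictly increasing in $\alpha$, and
\[
\frac D{\beta_1}<\theta_c-\alpha<\frac{3\beta_1+9D+1}{3\beta_1-1}.
\]
\end{itemize}
\end{theorem}

As $\sigma\to\infty$, both bounds in (d) are of order $\sigma$.

\subsection{Excitability by noise}

\begin{theorem}\label{th:excitable}
\begin{itemize}
\item[(a)] For fixed $\alpha>0$, as $\sigma\to0$,
\[
\theta_c(\alpha,\sigma)=\alpha+2-\frac{3(10-\alpha)}{8+\alpha}\,\sigma^2+O(\sigma^4).
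\]
\item[(b)] If $\alpha\ge10$, then $\theta_c(\alpha,\sigma)>\alpha+2$ for every $\sigma>0$.
\end{itemize}
Hence the stationary solution is unstable for some $\theta\le\alpha+2$ and some $\sigma>0$ if and only if $\alpha<10$.
\end{theorem}

The coefficient in (a) agrees with the one found in \cite{CDF} for the Gaussian approximation.

\subsection{Periodic solutions}

Define
\[
\rho(\sigma)=\sigma^2\Big/\int_0^\infty e^{(2r-r^2)/(2\sigma^2)}dr\ \ge\ \frac{\sigma}{\sqrt{2\pi}}\,e^{-1/(2\sigma^2)} .
\]

\begin{theorem}\label{th:periodic}
\begin{itemize}
\item[(a)] If $\theta-\alpha<\rho(\sigma)$, every solution converges to $(q_*,0)$.
\item[(b)] There is a universal constant $C_*$ such that, if $\theta-\alpha\ge C_*(1+\sigma)$, then \eqref{macro} has a periodic solution with $\max m\ge\sqrt{\theta-\alpha}/100$.
\item[(c)] For each $\alpha$ there is $\delta_0>0$ with the following property. For every $K\geq2$ there is $\sigma_0>0$ such that, if $2-\delta_0\le\theta-\alpha\le K$ and $\sigma\le\sigma_0$, then \eqref{macro} has a periodic solution which is orbitally asymptotically stable in the metric $W_8+|\cdot|$.
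\end{itemize}
\end{theorem}

Combining the three theorems, with $K=\max(2,2C_*)$ in the last one, gives the following.

\begin{corollary}
For each $\alpha>0$ there are $\sigma_0,C>0$ such that:
\begin{itemize}
\item[(a)] If $\sigma\le\sigma_0$, a periodic solution exists for every $\theta\ge\theta_c(\alpha,\sigma)$.
\item[(b)] Let $\alpha<10$ and $\theta=\alpha+2-\delta$ with $\delta>0$ small, and put $\sigma_c^2=\frac{8+\alpha}{3(10-\alpha)}\delta$. The stationary solution is stable for $\sigma^2\le\sigma_c^2-C\delta^2$, unstable for $\sigma_c^2+C\delta^2\le\sigma^2\le\sigma_0^2$, and globally attracting for large $\sigma$. A stable periodic solution exists for all $\sigma\le\sigma_0$.
\end{itemize}
\end{corollary}

\section{Proofs}\label{proofs}

\subsection{Proof of Theorem \ref{th:threshold}}

Let $H$ be the product of the mean-zero subspace of $L^2(q_*)$ with $\R$, and let $V$ be the corresponding space built on $H^1(q_*)$. With $f=1+\varphi$, equation \eqref{FP} reads
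\[
\frac d{dt}(\varphi,h)=\mathcal A(\varphi,h)+(h\,\partial^*\varphi,0),\qquad
\mathcal A(\varphi,h)=\big(L\varphi+hU'/D,\ \kappa h-\theta\langle U',\varphi\rangle\big).
\]
The operator $\mathcal A$ is sectorial with compact resolvent, and the nonlinearity is a bounded quadratic map $V\to H$ (see the Appendix). For such equations we use three classical facts.
\begin{itemize}
\item If the spectrum lies in $\{\mathrm{Re}\,\lambda<0\}$, the origin is exponentially stable in $V$ \cite[Section 5.1]{Hen}.
\item If the spectrum avoids $i\R$, the orbits that remain in a small ball form a $C^1$ manifold, whose codimension is the number of unstable eigenvalues \cite[Section 5.2]{Hen}.
\item If a simple pair $\pm i\omega$ crosses $i\R$ transversally and no other eigenvalue is on $i\R$, a branch of periodic solutions bifurcates, with periods tending to $2\pi/\omega$ \cite{CR}.
\end{itemize}

\paragraph{The spectrum.} Since $U'=-Lx$, eliminating $\varphi$ shows that the eigenvalues with $\mathrm{Re}\,\lambda\ge0$ are, with multiplicity, the zeros of
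\[
\lambda-\kappa+\theta\int\frac{s\,\nu(ds)}{\lambda+s}=\lambda+\alpha-\theta\lambda\chi(\lambda).
\]
These zeros satisfy $|\lambda-\kappa|\le\theta$ and $\lambda\ne0$, and there are none for $\theta=0$. They solve $T(\lambda)=1/\theta$, where $T(\lambda)=\lambda\chi(\lambda)/(\lambda+\alpha)$. Now
\[
\mathrm{Im}\,T(i\omega)=\frac{\omega}{\alpha^2+\omega^2}\int\frac{\alpha s-\omega^2}{s^2+\omega^2}\,\nu(ds).
\]
As $\omega$ runs over $(0,\infty)$, the integral decreases from a positive value to $-1$, with negative derivative. It therefore has a single zero $\omega_c$, and purely imaginary eigenvalues occur only when \eqref{crit} holds. Moreover $\mathrm{Re}\,T'(i\omega_c)=\frac d{d\omega}\mathrm{Im}\,T(i\omega)|_{\omega_c}<0$. So the pair $\pm i\omega_c$ is simple, and $d\lambda/d\theta=-1/(\theta^2T')$ has positive real part there. This proves (a) and the eigenvalue count in (c).

It also proves (b), once we know that the bifurcating $f$ is nonnegative. For small $h$, the linear equation $\dot f=Lf+h\partial^*f$ contracts mean-zero functions in $L^2(q_*)$, by the spectral gap. The periodic $f$ is thus asymptotic to the solution started from $1$, which is nonnegative.

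\paragraph{Monotonicity and bounds.} Let $A=-L+U''$. From $\partial(-L)=A\partial$ we get, for every polynomial $p$,
\begin{equation}\label{mom}
\int p\,d\nu=\langle1,p(A)1\rangle .
\end{equation}
By \eqref{crit}, $\theta_c-\alpha$ is the mean of the probability measure proportional to $s\,\nu(ds)/(s^2+\omega_c^2)$. This mean increases strictly with $\omega_c$, because the likelihood ratios are increasing in $s$ and $\nu$ is not a point mass. Also $\omega_c$ increases with $\alpha$. The limits of the mean as $\omega_c\to0$ and $\omega_c\to\infty$ are $1/\chi(0)=D/\beta_1$ and $\|U''\|^2/\langle U'',1\rangle$. Since $\langle x^4,1\rangle=\beta_1+D$, this is (d).

\paragraph{Solutions that do not converge satisfy \eqref{osc}.} By symmetry, suppose that $\liminf h\ge0$. On any entire orbit in the $\omega$-limit set we have $h\ge0$, so $w$ is bounded and nondecreasing. Then $h$ is integrable and Lipschitz, and tends to $0$ at $\pm\infty$. By Lemma \ref{apriori}(d), $w\to0$ at both ends, so $w\equiv h\equiv0$. Hence the original solution has $h\to0$, and it converges.

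\paragraph{For $\theta>\theta_c$, convergence is exceptional.} Let $S_t$ be the semiflow. Let $C_n\subset\X$ be the closed set of data whose orbit stays, for $t\ge n$, in a small closed ball around the equilibrium. It suffices to show that each $C_n$, $n\geq1$, has empty interior in $\X$.

Suppose $\xi$ is an interior point. The set $\X$ is convex and $\X-\xi$ spans a dense subspace of $V$. So the range of $DS_n(\xi)$ lies in a tangent space of the local stable manifold, and is annihilated by some $\ell\in V'\setminus\{0\}$. The solution of the adjoint linearized equation with value $\ell$ at time $n$ then vanishes at time $0$. In reversed time this equation is $\dot\zeta=\mathrm{diag}(L,0)\zeta+G(t)\zeta$, where
\[
G(t)(\psi,k)=\big(h\psi'-h\langle\psi',1\rangle-\theta kU',\ \langle\psi',f\rangle+\kappa k\big).
\]
The operators $G(t):V\to H$ are uniformly bounded. For a self-adjoint principal part with such a perturbation, a strong solution that vanishes at one time vanishes at all earlier times \cite{BT}. Hence $\ell=0$, a contradiction. \qed

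\subsection{Proof of Theorem \ref{th:excitable}(a)}

Let $Y=x^2-1$ and $M_k=\langle Y^k,1\rangle$. Integration by parts gives
\[
M_{k+2}+M_{k+1}=D\big[(2k+1)M_k+2kM_{k-1}\big],
\]
and Laplace's method gives $M_4=O(D^2)$. The cases $k=0,1,2$ then yield $M_1=-D+O(D^2)$, $M_2=2D+O(D^2)$ and $M_3=O(D^2)$.

We have $(A-2)1=3Y$ and $(A-4)Y=5Y^2-2D$. By \eqref{mom}, the $\nu$-integrals of
\[
s-2,\qquad (s-2)^2,\qquad (s-2)^2(s-4),\qquad (s-2)^2(s-4)^2
\]
are therefore $-3D$, $18D$, $0$, $0$, up to $O(D^2)$. Interpolate $1/(\lambda+s)$ at $s=2,2,4,4$. The remainder is $(s-2)^2(s-4)^2/[(\lambda+2)^2(\lambda+4)^2(\lambda+s)]$. So, uniformly for $\lambda$ near $i\sqrt{2\alpha}$,
\[
\frac1{T(\lambda)}=\Big(1+\frac\alpha\lambda\Big)\Big(\lambda+2-3D-\frac{18D}{\lambda+4}\Big)+O(D^2).
\]
At $\lambda=i\omega$ the imaginary part is $\omega-2\alpha/\omega+O(D)$. Since $\omega_c$ is unique, $\omega_c^2=2\alpha+O(D)$. The real part gives
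\[
\theta_c=\alpha+2-3D-\frac{18D(4-\alpha)}{16+2\alpha}+O(D^2),
\]
which is the claim. \qed

\subsection{Proof of Theorem \ref{th:excitable}(b)}

By Theorem \ref{th:threshold}(d) we may take $\alpha=10$. We assume $\kappa_c:=\theta_c-10\le2$ and derive a contradiction from the first Jacobi coefficients of $\nu$. The notation introduced here is local to this proof.

\paragraph{Jacobi coefficients.} Let $P_n$ be the monic orthogonal polynomials of $q_*$, so that $xP_n=P_{n+1}+\beta_nP_{n-1}$ with $\beta_0=0$ and $\beta_n>0$ for $n\ge1$. Integrating $\langle P_n',P_{n-1}\rangle$ by parts gives Freud's equation \cite{Fre}
\begin{equation}\label{freud}
\beta_n(\beta_{n-1}+\beta_n+\beta_{n+1}-1)=nD .
\end{equation}
Put $j=\beta_2/\beta_1$, $z=D/\beta_2$, $u=1-\beta_1$ and $t=u/(\beta_1\beta_2)$. For $n=1,2,3$, \eqref{freud} gives
\begin{equation}\label{betas}
\beta_1=\frac{1+jz}{1+j},\qquad \beta_3=(2-j)z,\qquad \beta_3\beta_4=2z\big(1-2(1-j)z\big).
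\end{equation}
In particular $j<2$.

We also have $u<1/3$. Indeed, $\beta_1$ is the mean of $s=x^2$ under the weight $s^{-1/2}e^{-(s-1)^2/(4D)}$. The exponential is a mixture of indicators of the intervals $(1-c,1+c)\cap(0,\infty)$. On such an interval, the mean of $s$ under $s^{-1/2}ds$ is $(2+\sqrt{1-c^2})/3$ if $c\le1$, and $(1+c)/3$ if $c\geq1$. The second value is below $2/3$ for no $c\ge1$, and both exceed $2/3$ when $c\ne1$.

Since $Ax^{2k}=(2k+3)x^{2k+2}-(2k+1)x^{2k}-2k(2k-1)Dx^{2k-2}$, the operator $A$ is tridiagonal in the normalized basis $(P_{2k})$. By \eqref{mom}, its matrix is the Jacobi matrix of $\nu$. Write $P_{2k}=x^{2k}-\Sigma_kx^{2k-2}+\dots$, where $\Sigma_k=\beta_1+\dots+\beta_{2k-1}$. Comparing leading coefficients, the diagonal entries are $(2k+3)\Sigma_{k+1}-(2k+1)(\Sigma_k+1)$, and the squared off-diagonal entries are $(2k+3)^2\beta_{2k+1}\beta_{2k+2}$. By \eqref{freud}, the first three diagonal entries are
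\[
2-3u,\qquad a:=10z-1+3u=9-7u-\frac{10u}j,\qquad a':=4+4z+\frac{28D}{\beta_4}-7\beta_3 .
\]
It follows that
\begin{equation}\label{tu}
u=\frac{j(9-a)}{10+7j},\qquad t=\frac{9-a-7u}{10(1-u)^2},\qquad z>\frac a{10}.
\end{equation}
One step of the continued fraction of $\chi$ \cite{Akh} gives
\begin{equation}\label{cf}
\frac1{\chi(\lambda)}=\lambda+2-3u-9\beta_1\beta_2\int\frac{\varrho(ds)}{\lambda+s}.
\end{equation}
Here $\varrho$ is a probability measure on $[0,\infty)$ with mean $a$, and the measure $(s-a)^2\varrho(ds)$ has mass $25\beta_3\beta_4$ and mean $a'$.

\paragraph{Consequences of $\kappa_c\le2$.} Put
\[
W=\omega_c^2,\qquad r=9\beta_1\beta_2\int\frac{\varrho(ds)}{s^2+W},\qquad \psi(s)=\frac{10-s}{s^2+W}.
\]
At $\lambda=i\omega_c$, the left side of \eqref{cf} equals $\theta_c\lambda/(\lambda+10)$. Separating real and imaginary parts gives
\[
\kappa_c=2-3u+9\beta_1\beta_2\int\psi\,d\varrho,\qquad (1+r)W=10\kappa_c-100r\le10(2-3u).
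\]
Therefore
\begin{equation}\label{hyp}
\int\psi\,d\varrho\le\frac t3,\qquad W\le20-30u,\qquad (1+r)W\le20-100r .
\end{equation}
We shall use, for $p>0$, the identity
\begin{equation}\label{tan}
\psi(s)=\psi(p)-\frac{\ell_1(s-p)}{(p^2+W)^2}+\frac{(s-p)^2}{(p^2+W)^2}\,\frac{\ell_1s+\ell_0}{s^2+W},
\end{equation}
where $\ell_1=W+20p-p^2$ and $\ell_0=10p^2+(2p-10)W$. Since $W\le20$, both are positive for $4\le p\le20$.

\paragraph{The case $a\le4$.} Here $u>0$. With $Q=16+W\le36-30u$, \eqref{tan} at $p=4$ gives
\[
\int\psi\,d\varrho\ge\frac6Q+\frac{Q+48}{Q^2}(4-a).
\]
Since $(5-7u)(36-30u)<180(1-u)^2$, we have $6/Q>(5-7u)/(30(1-u)^2)$. Since $u<1/3$, this also gives $(Q+48)/Q^2\ge7/(3Q)>1/(30(1-u)^2)$. By \eqref{tu}, $\int\psi\,d\varrho>t/3$, contrary to \eqref{hyp}.

\paragraph{The case $a>9$.} Here $u<0$. Theorem \ref{th:threshold}(d) gives $jz=D/\beta_1<2$, and $\beta_4>0$ gives $z<jz+1/2$. Hence $a<24$. From $j<2$ and \eqref{tu} we get $-u/j>(a-9)/24$ and $1-u<(a+3)/12$. So
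\[
\frac t3=\frac{u}{3j(1-u)^2}<-\frac{2(a-9)}{(a+3)^2}.
\]
If $a\le20$, then \eqref{tan} gives $\int\psi\,d\varrho\ge\psi(a)\ge-(a-9)/a^2>t/3$. If $20<a<24$, then $\psi\ge-1/40>-22/729>t/3$. Both contradict \eqref{hyp}.

\paragraph{The case $4<a\le9$: bounds on the coefficients.} Now $u\ge0$, so $z\le1$. We first show that
\begin{equation}\label{b4}
\beta_4\ge j .
\end{equation}
For $j\ge1$, \eqref{betas} gives $\beta_4\ge2$. For $j<1$, \eqref{b4} is equivalent to $4z\le2+j^2/(1-j)$.

Suppose this fails. Then $4z>\max(2,8j-2)$, and \eqref{betas} gives $\beta_1\ge\max(1-j/2,\,5/6)$. By \eqref{freud} with $n=4$,
\[
X:=\beta_4+\beta_5-1=\frac{4D}{\beta_4}-\beta_3>z(4\beta_1-2+j)\ge2z\beta_1,
\]
and so $\beta_5>1-j+2z\beta_1$. By \eqref{freud} with $n=5$, $\beta_5X<5D=5jz\beta_1$. Together these give $4z\beta_1<7j-2$. But $4z\beta_1>\frac56(8j-2)>7j-2$. This proves \eqref{b4}.

The quantity $a=10z-1+3j(1-z)/(1+j)$ increases with $z$. So for $j\le4/5$, \eqref{b4} implies
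\[
a-4\le\frac{j(6+4j+7j^2)}{4(1-j^2)}\le\frac{2j}{1-j}.
\]
Hence $j\ge j_*:=(a-4)/(a-2)$. This also holds for $j>4/5$, because $j_*\le5/7$. Using \eqref{betas}, \eqref{tu} and \eqref{b4}, with $\beta_4\ge2$ when $j\ge1$, we obtain
\begin{equation}\label{three}
u\ge\frac{j_*(9-a)}{10+7j_*},\qquad \beta_3\beta_4\ge zj_*(2-j_*),\qquad a'\le4+25z .
\end{equation}

\paragraph{The case $4<a\le9$: conclusion.} We bound $E:=(a^2+W)t/3-(10-a)$ from both sides.

For the lower bound, let $b=29$ if $a<5$ and $b=4+25z$ if $a\ge5$. Then $b\ge a'$. Take $p=a$ in \eqref{tan}. Since $\ell_0/W\ge a^2/2+2a-10$ and $\ell_1\le20+20a-a^2$, we have $b\ell_0\ge2W\ell_1$. Therefore, for $s\ge0$,
\[
b^2(\ell_1s+\ell_0)-\ell_1(2b-s)(s^2+W)=\ell_1s(s-b)^2+\ell_1Ws+b(b\ell_0-2W\ell_1)\ge0 .
\]
Integrating \eqref{tan} now gives $\int\psi\,d\varrho\ge\psi(a)+25\beta_3\beta_4\ell_1/(b(a^2+W)^2)$. By \eqref{hyp}, \eqref{three} and $W\le 20$,
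\begin{equation}\label{Elow}
E\ge c_2\,j_*(2-j_*),\qquad c_2:=\frac{25z}b\,\phi(a),\qquad \phi(a):=\frac{20+20a-a^2}{20+a^2}.
\end{equation}

For the upper bound, let $R=\max(a^2,20)$. The tangent to $1/(s^2+W)$ at $\sqrt R$ is decreasing and lies below this function on $[0,\infty)$. So $r(R+W)\ge9\beta_1\beta_2$. By \eqref{hyp}, $(1+r)(R+W)\le R+20$ and $20-W\ge120r/(1+r)$. Hence $(20-W)t/3\ge360u/(R+20)$. Next, by \eqref{tu},
\[
10t=9-a+u(11-2a+\eta),\qquad \eta=\frac{u\,[13-3a-(11-2a)u]}{(1-u)^2}.
\]
The bracket decreases in $a$, and $u(1-3u)\le(1-u)^2/8$. So $\eta\le\bar\eta$, where $\bar\eta=1/8$ for $a<5$ and $\bar\eta=0$ for $a\ge5$. It follows that
\begin{equation}\label{Eup}
E\le j_*P(a)-c_1u,
\end{equation}
where
\[
P(a)=\frac{(a-2)(30+5a-a^2)}{30},\qquad c_1=\frac{360}{R+20}+\frac{(a^2+20)(2a-11-\bar\eta)}{30}.
\]
By \eqref{three}, the bounds \eqref{Elow} and \eqref{Eup} are incompatible if $c_1>0$ and
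\[
P(a)<N:=\frac{(9-a)c_1}{10+7j_*}+(2-j_*)c_2 .
\]
The following table verifies this.
\[
\begin{array}{c|c|c|c|c|c}
a & j_*\le & c_1 & c_2\ge & N\ge & P(a)\le\\ \hline
(4,5) & 1/3 & (9-a)c_1\ge23 & 0.72 & 3.06 & 3\\
{[5,7]} & 3/5 & (9-a)c_1\ge22 & 1.21 & 3.24 & 3.22\\
{[7,9]} & 5/7 & c_1\ge12 & 0.89 & 2.74-0.8(a-7) & 8/3-0.9(a-7)
\end{array}
\]
Its entries are obtained as follows.
\begin{itemize}
\item On $(4,5)$, the first term of $c_1$ is at least $13-a$. The second is convex, so it is at least $-\frac{15}4+\frac{47}{30}(a-4)$. Thus $c_1\ge\frac{21}4+\frac12(a-4)$.
\item On $[5,9]$, $c_1$ is convex, with $c_1(6)=8.295\ldots$, $c_1'(6)=2.755\ldots$ and $c_1(7)>12$. Thus $c_1\ge\frac{11}4(a-3)$ on $[5,7]$, and $c_1\ge12$ on $[7,9]$.
\item The function $\phi$ decreases, and equals $\frac{19}9,\frac{37}{23},\frac{119}{101}$ at $a=5,7,9$. Since $z>a/10$, the factor $25z/b$ is at least $10/29$ in the first row and $25/33$ in the others.
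\item The cubic $P$ is concave on $[4,9]$, with maximum $3.212\ldots$ at $(7+\sqrt{109})/3$. Also $P(5)=3$, $P(7)=8/3$ and $P'(7)=-29/30$. \qed
\end{itemize}

\subsection{Proof of Theorem \ref{th:periodic}(a)}

For $t\ge1$, let $\mathcal H=D\int f\log f\,dq_*\geq0$ and $I=\int(U'+Dq'/q)^2\,q\,dx$. The entropy production identity is $\dot{\mathcal H}=-I+hg$, and $g^2\le I$. The function
\[
\phi(x)=\frac1{2D}\int_0^\infty\exp\Big(-\frac{r^2+2r(x^2-1)}{4D}\Big)dr
\]
solves $U'\phi-D\phi'=x$, and $0<\phi\le\phi(0)=1/\rho(\sigma)$. Hence
\[
|m|=\Big|\int\phi\,(U'q+Dq')\,dx\Big|\le\sqrt I/\rho(\sigma).
\]
By \eqref{ode},
\[
\frac d{dt}\Big(\mathcal H+\frac{y^2}{2\alpha}\Big)=-I+\kappa mg,\qquad
\frac d{dt}\Big(\mathcal H+\frac{h^2}{2\theta}\Big)=-I+\frac\kappa\theta h^2 .
\]
Use the first identity if $0\le\kappa<\rho(\sigma)$ and the second if $\kappa<0$. In both cases $\int_1^\infty I\,dt<\infty$. So $m$ is square integrable and Lipschitz, and $m\to0$. Since $\dot w=\alpha(\theta m-w)$, also $w\to0$ and $h\to0$. Lemma \ref{apriori}(d) concludes the proof. \qed

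\subsection{Proof of Theorem \ref{th:periodic}(b)}

Measure $x$ in units of $\kappa^{1/2}$, $h$ and $y$ in units of $\kappa^{3/2}$, and time in units of $1/\kappa$. The potential becomes $\tilde U=x^4/4-x^2/(2\kappa)$, the noise level becomes $\tilde\sigma=\sigma/\kappa$, and
\[
\dot m=h-g,\qquad \dot y=-\varepsilon g,\qquad h=y+m,\qquad \varepsilon=\alpha/\kappa .
\]
Put $\delta^2=(1+\sigma)/\kappa$. We must find a periodic solution when $\delta$ is below a universal constant, whatever the value of $\varepsilon$.

Let $\mathcal Q$ be the set of centered laws with $\|x-x'\|_8\le\sqrt6\,\delta$. Represented by quantile functions, $\mathcal Q$ is a convex subset of $L^6(0,1)$, and it is compact by Helly's theorem. If $q_0\in\mathcal Q$, Lemma \ref{apriori}(b) gives $\|x-m\|_8\le\sqrt6\,\delta$ at all times. So for $|m|\le1$, with universal constants,
\[
g=m^3+O(\delta),\quad \E\tilde U=\tfrac14m^4+O(\delta),\quad \E[(\tilde U')^2]=m^6+O(\delta),\quad \tilde\sigma^2\,\E\tilde U''=O(\delta).
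\]
For small $\delta$ we also have $g\ge m^3/2$ whenever $m\ge1/100$.

We shall find a continuous, positive, reflection-invariant function $\ell$ on $\mathcal Q$ with the following property.
\begin{itemize}
\item[$(*)$] If $q_0\in\mathcal Q$ and $y(0)\ge\ell(q_0)$, then $\dot m(0)>0$ and $m$ reaches $1/100$. It then has a first zero $\tau>0$, at which $\dot m(\tau)<0$ and $y(\tau)\le-\ell(q_\tau)$.
\end{itemize}

\paragraph{The case $\varepsilon\le1$.} Take $\ell=1/10$. While $0\le m\le1/4$ and $y\ge1/20$, we have $\dot m\ge1/40+m/2$, and so $-dy/dm\le2m^2+O(\delta)$. Thus $y$ loses at most $1/96+O(\delta)$, and $m$ crosses $1/4$.

While $m\ge1/8$, $y$ decreases at a rate bounded below. Since $y$ is bounded, $m$ returns to $1/8$. On the way it passes $1/4$ with $\dot m\le0$, and there $y\le-1/4+1/64+O(\delta)$. So $y\le-0.23$ when $m$ reaches $1/8$.

In the region $0\le m\le1/8$, $y\le-0.2$, we have $\dot m\le-0.07$ and $\dot y\le O(\delta)$. Hence $m$ reaches $0$ within time $2$, with $y\le-0.2$.

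\paragraph{The case $\varepsilon\ge1$.} Let $\Psi=\frac14(y^2+h^2)+\varepsilon\,\E\tilde U$ and $c=1/200$. It\^o's formula gives
\[
\dot\Psi=\varepsilon\Big(\tfrac12mg-\E[(\tilde U')^2]+\tfrac12\tilde\sigma^2\,\E\tilde U''\Big)+\tfrac12(h^2-hg).
\]
Suppose $\Psi=c\varepsilon$. Then $\E\tilde U\le c$, which forces $m^2\le1/5$ for small $\delta$. With $\eta=m^4+h^2/\varepsilon$ and $hg\le(h^2+g^2)/2$, we get
\[
\dot\Psi\ge\varepsilon\big(\tfrac14\eta-O(\delta)\big),\qquad c\le\eta+\sqrt\eta+O(\delta).
\]
So $\dot\Psi>0$ for small $\delta$, and the inequality $\Psi\ge c\varepsilon$ is preserved. Define $\ell$ by $\frac12\ell^2+\varepsilon\,\E\tilde U=c\varepsilon$.

When $\Psi\ge c\varepsilon$ and $|m|\le1/100$, we have $y^2+h^2\ge1/100$, and therefore $|h|\ge0.06$. In this strip $\dot m$ has the sign of $y$, and $|\dot m|\ge0.05$. Thus $m$ crosses the strip upwards. Above the strip $y$ decreases at a rate bounded below, so $m$ comes back and crosses it downwards. This proves $(*)$.

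\paragraph{The fixed point.} Take $R$ so large that $\Phi\le R$ is preserved, by Lemma \ref{apriori}(a). Let
\[
\mathcal K=\{(q,y):\ q\in\mathcal Q,\ y\ge\ell(q),\ \Phi\le R\}.
\]
In the original units $w=-y$ when $m=0$. So for large $R$, $\mathcal K$ is the region between two disjoint continuous graphs over $\mathcal Q$, and is homeomorphic to $\mathcal Q\times[0,1]$.

By $(*)$, the map that sends $(q_0,y(0))$ to the law of $-x(\tau)$ and the number $-y(\tau)$ takes $\mathcal K$ into itself. It is continuous, by transversality and Lemma \ref{apriori}(c). Schauder's theorem provides a fixed point. Since \eqref{macro} is invariant under $(x,\mu)\mapsto(-x,-\mu)$, the corresponding solution has period $2\tau$. \qed

\subsection{Proof of Theorem \ref{th:periodic}(c)}

By compactness, it suffices to fix $\kappa_0\ge2$ and treat $(\kappa,\sigma)$ near $(\kappa_0,0)$.

\paragraph{The noiseless cycle.} For $\sigma=0$, $\kappa=\kappa_0$ and a deterministic initial condition, the system is
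\[
\dot x=y-F(x),\qquad \dot y=-\alpha U'(x),\qquad F(x)=x^3-(1+\kappa_0)x .
\]
We need a hyperbolic cycle, and we obtain it from a Dulac--Cherkas function (see \cite{CGS} for the method). The function $Z=y^2-yF+\alpha\big(\frac12(x^2-1)^2-\frac23\big)$ satisfies
\[
\dot Z+F'Z=\alpha\Big[\tfrac12(x^2-1)^2(x^2+1)+(\kappa_0-2)\big(\tfrac12x^4+\tfrac16\big)\Big]\ge0 .
\]
So $\{Z\ge0\}$ is forward invariant. It misses the arc $\{y=F(x),\,|x|\le1\}$, which contains the three equilibria. Orbits are bounded, so by the Poincar\'e--Bendixson theorem $\{Z\geq0\}$ contains a cycle $(x_0,y_0)$, of period $T$, surrounding that arc.

On the cycle $Z>0$, and dividing by $Z$ gives $\oint F'\,dt>0$. Its multiplier $\gamma=\exp(-\oint F'dt)$ is thus less than $1$. The cycle and its image under $(x,y)\mapsto(-x,-y)$ surround the origin and enclose equal areas, so they coincide. Hence $h_0=y_0+\kappa_0x_0$ satisfies $h_0(t+T/2)=-h_0(t)$. Choose the time origin so that $x_0(0)=0$ and $\dot x_0(0)>0$.

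\paragraph{Synchronization by the field.} Let $\phi_t$ be the flow of $\dot\xi=-U'(\xi)+h_0(t)$, and let $\Pi=\phi_T$. This map has bounded range, and $0<\Pi'\le e^T$. Also $\Pi(0)=0$ and $\Pi'(0)=\gamma e^{-\kappa_0T}<1$. Its Schwarzian derivative is $-6\int_0^T(\phi_t')^2dt<0$, so $\Pi'$ has no local minimum.

The map $\Pi$ is the second iterate of the decreasing map $-\phi_{T/2}$. A nonzero fixed point would therefore come with another of the opposite sign. Then $\Pi'$ would equal $1$ on both sides of $0$, and would have a local minimum in between. So $0$ is the only fixed point, and $\sup(\Pi^n)'\to0$.

For a given field $h$, let $\Lambda$ be the supremum of the derivative of the flow of $d\xi=(-U'(\xi)+h)dt+\sigma dB$, over all starting points and all times in a small neighborhood of $nT$. It depends only on $B$, and $\Lambda\le e^{nT+1}$. When $h-h_0$ and $\sigma B$ are uniformly small, this flow sends $\R$ into a fixed compact set at time $T$, with derivative at most $e^T$. We can therefore fix $n$ with $\gamma^n\le1/4$ such that $\Lambda\le1/8$ whenever $h-h_0$ and $\sigma B$ are small enough on $[0,nT+1]$.

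\paragraph{Comparison of two solutions.} On the section $\{m=0\}$ use the complete metric $W_8(q,\tilde q)+M|w-\tilde w|$, with $M\geq1$ to be chosen. Let $\mathcal B$ be the closed ball of radius $\delta$ around the starting point of the cycle. Below, $o(1)$ is uniform on $\mathcal B$ as $(\delta,\sigma,\kappa)\to(0,0,\kappa_0)$, and $C$ depends only on the cycle and $n$.

Since $-U''\le1$, Gronwall's lemma shows that solutions from $\mathcal B$ satisfy $h-h_0=o(1)$ and $x-x_0=o(1)$ in $L^8$, uniformly on $[0,nT+1]$. In particular $\|\Lambda\|_8\le1/4$. Also $m$ has a unique zero $\tau=nT+o(1)$ near $nT$. We consider the return map defined by $\tau$.

Take two solutions from $\mathcal B$, optimally coupled at time $0$ and driven by the same $B$. Write $\Delta$ for differences, and put $d=\|\Delta x(0)\|_8+|\Delta w(0)|$. Changing first the initial point and then the field in \eqref{voc} below gives
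\begin{equation}\label{split}
\Delta x(t)=J^1_{0,t}\,\Delta x(0)+\int_0^tJ^2_{s,t}\,\Delta h(s)\,ds .
\end{equation}
The $J^i_{s,t}$ are bounded and converge in probability, uniformly in $s\le t$, to $J^0_{s,t}=\exp(-\int_s^tU''(x_0))$. Moreover $J^1_{0,\tau}\le\Lambda$. Since $\E\,\Delta x(0)=0$ and $|\Delta h|\le Cd$,
\[
\Delta m(t)=\int_0^tJ^0_{s,t}\,\Delta h(s)\,ds+o(1)d,\qquad \Delta\dot w=\alpha\Delta h,\qquad \Delta h=\theta\Delta m-\Delta w .
\]
Up to $o(1)d$, this is the variational equation of the planar system in the variables $(x,w)$, with initial value $(0,\Delta w(0))$. So $(\Delta m,\Delta w)$ differs from its solution by $o(1)d$.

\paragraph{The return map is a contraction.} Between the two return times $\tau$ and $\tilde\tau$, the velocities $(\dot m,\dot w)$ are within $o(1)$ of the initial velocity of the cycle. Therefore
\[
|\tau-\tilde\tau|+\sup|\Delta h|\le C|\Delta w(0)|+o(1)d,\qquad w(\tau)-\tilde w(\tilde\tau)=\gamma^n\Delta w(0)+o(1)d .
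\]
Since $\Lambda$ is independent of the initial data, \eqref{split} and Lemma \ref{apriori}(c) give
\[
W_8(q_\tau,\tilde q_{\tilde\tau})\le\tfrac14\|\Delta x(0)\|_8+C|\Delta w(0)|+o(1)d .
\]
Choose $M\ge4C$. For small $\delta$, $\sigma$ and $|\kappa-\kappa_0|$, the return map has Lipschitz constant at most $3/4$ on $\mathcal B$. Fix such a $\delta$. As $(\kappa,\sigma)\to(\kappa_0,0)$, the image of the center of $\mathcal B$ tends to the center. So the map sends $\mathcal B$ into itself and has an attracting fixed point in its interior.

This fixed point is a periodic solution. Every solution starting near its orbit crosses the section in $\mathcal B$, by Lemma \ref{apriori}(c) and transversality. Orbital asymptotic stability follows. \qed

\section{Appendix}

\subsection{Proof of Lemma \ref{apriori}}

(a) By It\^o's formula and \eqref{ode},
\[
\dot\Phi=2\E[x^2]-2\E[x^4]+\sigma^2+2\theta m^2-2w^2/\theta .
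\]
It remains to use $m^2\le\E[x^2]$ and $\E[x^4]\ge\E[x^2]^2$. Once $h$ is bounded, $\frac d{dt}\E[x^p]\le C_p-\frac p2\E[x^p]^{1+2/p}$ for even $p$. So every moment is bounded on $[1/2,\infty)$, by a constant depending only on $p$ and on bounds for $|h|$ and $\sigma$.

(b) Let $N=\|x-x'\|_8$. Since $(x-x')(x^3-x'^3)\ge(x-x')^4/4$,
\[
\frac d{dt}N^8\le2N^6(4N^2-N^4+28\sigma^2).
\]
The right side is negative for $N^2\ge6(1+\sigma)$.

(c) As in \cite{CDF}, two solutions of $d\xi=(-U'(\xi)+h)dt+\sigma dB$ with fields $h,\tilde h$ and the same $B$ satisfy
\begin{equation}\label{voc}
\xi(t)-\tilde\xi(t)=J_{0,t}\big(\xi(0)-\tilde\xi(0)\big)+\int_0^tJ_{s,t}\,(h-\tilde h)(s)\,ds,
\end{equation}
where $J_{s,t}=\exp\int_s^t(1-\xi^2-\xi\tilde\xi-\tilde\xi^2)\,dr\le e^{t-s}$. With $h=\theta m-w$ and $\dot w=\alpha h$, Gronwall's lemma gives the first claim.

For the second, let $1\le t\le t'\le t+1$ and $c=1+2(t'-t)$. On $0\le s\le1/2$, the process $x(t-\frac12+cs)$ has the law of the solution of
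\[
d\tilde\xi=c\big[-U'(\tilde\xi)+h(t-\tfrac12+cs)\big]ds+\sigma\sqrt c\,dB .
\]
Couple it with the solution $\xi$ for $c=1$, using the same initial value and the same $B$. Then $\tilde\xi-\xi-\sigma(\sqrt c-1)B$ solves a linear ODE with coefficient at most $1$. Its source term is bounded by $c-1$ times a polynomial in $|\xi|,|\tilde\xi|,|B|$, because $\dot h$ is bounded. The moment bounds in (a) give the claim.

(d) Since $U$ is a quartic polynomial with positive leading coefficient, $e^{tL}$ is bounded from $L^1(q_*)$ to $L^\infty$ for each $t>0$ \cite{DS,KKR}. In particular $L$ has compact resolvent. For $0<t_0\le t$, Girsanov's theorem on $[t-t_0,t]$ and the Cauchy--Schwarz inequality give
\[
\E|\varphi(x(t))|\le\exp\Big(\frac1{2\sigma^2}\int_{t-t_0}^th^2\,ds\Big)\,\sup\big(e^{t_0L}\varphi^2\big)^{1/2}\le C(t_0)\|\varphi\| .
\]
So $f_t$ is bounded in $L^2(q_*)$ for $t\ge t_0$.

Next, $\|U'f\|^2=D\langle U''f+2U'f',f\rangle$ and $|U''|\le (U')^2/(2D)+C$. Hence $\partial^*:H^1(q_*)\to L^2(q_*)$ is bounded. Parabolic smoothing for \eqref{FP} then shows that $f_t\in H^1(q_*)$ for $t>0$. It also bounds $f_t$, for $t\ge1$, in the domain of $(1-L)^{3/4}$, which embeds compactly in $H^1(q_*)$. Finally,
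\[
\frac d{dt}\|f-1\|^2\le-D\|f'\|^2+\frac{h^2}D\|f\|^2\le-s_1\|f-1\|^2+Ch^2,
\]
where $s_1$ is the spectral gap. Together with compactness, this proves the convergence statements. \qed

\begin{thebibliography}{99}
\bibitem{Akh} N.~I. Akhiezer, \emph{The Classical Moment Problem}, Oliver \& Boyd, 1965.
\bibitem{BT} C. Bardos and L. Tartar, Sur l'unicit\'e r\'etrograde des \'equations paraboliques et quelques questions voisines, \emph{Arch. Rational Mech. Anal.} 50 (1973), 10--25.
\bibitem{CGS} L.~A. Cherkas, A.~A. Grin and K.~R. Schneider, Dulac--Cherkas functions for generalized Li\'enard systems, \emph{Electron. J. Qual. Theory Differ. Equ.} 2011, No. 35.
\bibitem{CDF} F. Collet, P. Dai Pra and M. Formentin, Collective periodicity in mean-field models of cooperative behavior, arXiv:1502.01960.
\bibitem{Cor} Q. Cormier, On the stability of the invariant probability measures of McKean--Vlasov equations, arXiv:2201.11612.
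\bibitem{CTV} Q. Cormier, E. Tanr\'e and R. Veltz, Hopf bifurcation in a mean-field model of spiking neurons, arXiv:2008.11116.
\bibitem{CR} M.~G. Crandall and P.~H. Rabinowitz, The Hopf bifurcation theorem in infinite dimensions, \emph{Arch. Rational Mech. Anal.} 67 (1977), 53--72.
\bibitem{DFR} P. Dai Pra, M. Fischer and D. Regoli, A Curie--Weiss model with dissipation, \emph{J. Stat. Phys.} 152 (2013), 37--53.
\bibitem{DS} E.~B. Davies and B. Simon, Ultracontractivity and the heat kernel for Schr\"odinger operators and Dirichlet Laplacians, \emph{J. Funct. Anal.} 59 (1984), 335--395.
\bibitem{Daw} D.~A. Dawson, Critical dynamics and fluctuations for a mean-field model of cooperative behavior, \emph{J. Stat. Phys.} 31 (1983), 29--85.
\bibitem{Fre} G. Freud, On the coefficients in the recursion formulae of orthogonal polynomials, \emph{Proc. Roy. Irish Acad. Sect. A} 76 (1976), 1--6.
\bibitem{Hen} D. Henry, \emph{Geometric Theory of Semilinear Parabolic Equations}, Lecture Notes in Math. 840, Springer, 1981.
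\bibitem{KKR} O. Kavian, G. Kerkyacharian and B. Roynette, Quelques remarques sur l'ultracontractivit\'e, \emph{J. Funct. Anal.} 111 (1993), 155--196.
\bibitem{LP1} E. Lu\c{c}on and C. Poquet, Emergence of oscillatory behaviors for excitable systems with noise and mean-field interaction, a slow-fast dynamics approach, arXiv:1802.06410.
\bibitem{LP2} E. Lu\c{c}on and C. Poquet, Existence, stability and regularity of periodic solutions for nonlinear Fokker--Planck equations, arXiv:2107.02468.
\bibitem{MACF} E. Marini, L. Andreis, F. Collet and M. Formentin, Noise-induced periodicity in a frustrated network of interacting diffusions, arXiv:2209.08829.
\bibitem{MP} J.-C. Mourrat and L. Pillaud-Vivien, Oscillating solutions to the mean-field Langevin descent-ascent flow, arXiv:2604.11134.
\bibitem{Sch} M. Scheutzow, Periodic behavior of the stochastic Brusselator in the mean-field limit, \emph{Probab. Theory Related Fields} 72 (1986), 425--462.
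\end{thebibliography}

\end{document}
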